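# Quantized inverse Thouless pumping of quantum link spins coupled with one-dimensional fermions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study spinless fermions whose hopping and on-site potential are controlled by spins 1/2 on the links. Hosogi, Furutani, and Kawaguchi predicted from an axion Lagrangian, and observed numerically, that a potential gradient rotates the staggered link spins. We prove this inverse Thouless pumping from the many-body Schrödinger equation, in a joint weak-coupling and large-size limit on a ring. At one ratio of the two couplings the pumping is quantized: each flux quantum adds one unit of spin, although the Hamiltonian has no continuous spin symmetry. The order parameter keeps its full length over any fixed number of revolutions. The cause is a cancellation specific to spin 1/2, and classical spins remain pinned at the same parameters. Near this ratio we derive the complete axion equation of motion, which gives a sharp threshold field and a resonance frequency.

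## I. Introduction

A cyclic modulation of the Rice-Mele (RM) chain [1] transports one fermion per cycle [2], as observed in optical lattices [3]. The angle that parametrizes the cycle is the one-dimensional axion field $\theta$, which couples to the electric field through $\theta E$ [4]. If magnetic order determines $\theta$, the axion becomes dynamical [5], and an electric field can drive the magnet [6].

Building on the dynamical lattice of Ref. [7], Hosogi, Furutani, and Kawaguchi [8] constructed an RM chain whose parameters are quantum link spins. Their classical analysis shows that a chemical potential gradient rotates the spins, and their tensor-network simulation of 80 sites shows a similar motion. The comparison uses different couplings in the two calculations and a rescaling of time. It therefore leaves open which equation the quantum chain obeys, and whether the inverse effect is quantized like the direct one.

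Related results assume either a collective coordinate or an effective description. Adiabatic quantum motors run a pump backwards to turn a classical rotor [9], and a helical edge exerts a quantized torque on a classical magnet [10]. Field theories of helical Kondo arrays describe easy-plane order and its pinning [11]. A particle in a tilted periodic potential is the standard phenomenological model of a sliding density wave [12]. Emergent U(1) symmetry is also known at one-dimensional critical points between discrete orders [13]. More recently, Bohm, Anglin, and Fleischhauer studied the direct pump driven by one large quantum spin, using exact diagonalization and mean-field and large-spin approximations [14]. To our knowledge, the inverse effect has not been derived with controlled errors for an extensive number of local quantum spins.

In this paper, we give such a derivation for the Hamiltonian of Ref. [8], at and near the coupling ratios of its quantum simulation. The spins remain spins 1/2, and neither an axion Lagrangian nor a factorization of the evolving state is assumed.

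Section II defines the model and Sec. III recalls the classical approximation. Section IV states the theorem, which is proved in Secs. V and VI and the appendices. Section VII concludes. We set $\hbar$ and the bare hopping amplitude to one.

## II. Dynamical lattice on a ring

We place $L/2$ fermions on a ring of $L\equiv2\pmod 4$ sites, with Pauli matrices $\sigma_j^{x,y,z}$ on the link $(j,j+1)$:

$$
H(t)=-\sum_j(1+\alpha\sigma^z_j)\left(e^{i\mathcal A(t)}c_j^\dagger c_{j+1}+\mathrm{h.c.}\right)-\nu\sum_j\sigma_j^xc^\dagger_{j+1}c_{j+1}+\sum_j\Big(\beta\sigma_j^x+\frac\Delta2\sigma_j^z\Big).\tag{1}
$$

As in Ref. [8], we take $\beta=\nu/2$ and $\Delta=4\alpha/\pi$. A chemical potential difference $\pm\Delta\mu$ per two sites is represented by $\dot{\mathcal A}=\pm F$, with $F=\Delta\mu/2$ and $\mathcal A(0)=0$. One flux quantum enters the ring in the period $T=2\pi/(FL)$.

The staggered spins

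$$
\mathbf s_j=(X_j,Y_j,Z_j)=\big((-1)^j\sigma_j^z,\ (-1)^j\sigma_j^x,\ \sigma_j^y\big)
$$

again obey the Pauli algebra. Fourier components are $\mathbf s_q=L^{-1}\sum_je^{-iqj}\mathbf s_j$, and $(x,y,z)$ denotes the $q=0$ component. We define

$$
M=2\alpha,\qquad\lambda=\nu/M,\qquad b=x+i\lambda y,\qquad\rho=x^2+\lambda^2y^2 .
$$

The complex RM mass is $Mb$, and its phase $\theta$ is the axion field of Ref. [8] up to a constant $\pi$. Rotations of the staggered order are generated by the total spin $S^y=\frac12\sum_j\sigma_j^y=Lz/2$.

## III. Review of the classical spin approximation

For a classical unit vector $(x,y,z)$, the filled-band energy is an elliptic integral, Eq. (29) of Ref. [8]. Expand it for small $\alpha$ and add the axion energy. Up to a constant, the energy per site in units of $\alpha^2/\pi$ is

$$
-\rho\Big[\ln\frac{4}{\alpha\sqrt\rho}+\frac12\Big]+x^2-\frac\theta\gamma+O(\alpha^2\Lambda),\qquad \Lambda=\ln\frac1\alpha,\quad\gamma=\frac{4\alpha^2}{\Delta\mu}.\tag{2}
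$$

At $\nu=2\alpha$ the term $x^2$ is a barrier of height one. For spins released from the minimum, energy conservation gives $\sin^2(\theta-\theta_0)\le(\theta-\theta_0)/\gamma+O(\alpha^2\Lambda)$. Classical spins are therefore pinned when $\gamma\gg1$.

## IV. Quantized inverse pumping

### A. Main result

We let $\alpha\to0$ with

$$
\frac{\ln L}{\Lambda}\to a\in\Big(\frac13,\frac12\Big),\qquad\frac\gamma\Lambda\to\infty,\qquad\frac{\gamma}{\Lambda^2}\to0,\qquad\frac{(\nu^2-4\alpha^2)\Lambda}{\Delta\mu}\to\kappa\in\mathbb R .\tag{3}
$$

The natural number of periods and the corresponding time are

$$
n_0=\frac{L}{\sqrt{8\gamma\Lambda}},\qquad t_0=n_0T=\frac{\pi}{\alpha\sqrt{2\Lambda\,\Delta\mu}} .
$$

Fix $s_{\max}<\infty$ and a function $f(s)=\pm1$ with finitely many jumps. For $nT<t<(n+1)T$ we set $\dot{\mathcal A}=f(n/n_0)F$. A constant field corresponds to $f=1$.

**Theorem.** *Prepare the fermions in the free Fermi sea and the spins in the product state $\langle\mathbf s_j\rangle=(\cos\theta_0,\sin\theta_0,0)$. Let*

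$$
\Theta''=f(s)+\kappa\sin2\Theta,\qquad\Theta(0)=\theta_0,\quad\Theta'(0)=0.\tag{4}
$$

*In the limit (3), the exact state at time $nT$ satisfies*

$$
\Big\langle\big(x-\cos\Theta(s)\big)^2+\big(y-\sin\Theta(s)\big)^2+\Big|\frac{S^y}{n_0}-\Theta'(s)\Big|\Big\rangle\to0,\tag{5}
$$

*uniformly in $s=n/n_0\le s_{\max}$.*

### B. Quantized torque and free rotation

For $\nu=2\alpha$ and a constant field, the theorem gives

$$
\frac{S^y(nT)}{n}\to1,\qquad\theta(t)=\theta_0+\frac{\alpha^2\Lambda\,\Delta\mu}{\pi^2}\,t^2+o(1)\tag{6}
$$

in probability, at every fixed $s>0$. In the Thouless pump, one turn of $\theta$ moves one fermion. Here one flux quantum adds one unit of the momentum conjugate to $\theta$. Since $s_{\max}$ is arbitrary, the quantum spins complete any prescribed number of revolutions where the classical spins of Sec. III do not move.

The mean torque in Eq. (6) is $d\langle\sigma^y\rangle/dt=\Delta\mu/2\pi$. This is twice the axion torque in Eqs. (34) and (37) of Ref. [8], whose Berry term has the normalization of spin one per link. A factor of two in speed thus arises without any shortening of the spins.

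### C. Threshold and resonance

Let $\kappa\ne0$ and $f=1$, and start on the easy axis. With $\varphi=\Theta-\theta_0$, Eq. (4) integrates to $\varphi'^2/2=\varphi-|\kappa|\sin^2\varphi$. The spins keep rotating if and only if $|\kappa|<\min_{\varphi>0}\varphi/\sin^2\varphi\simeq1.380$. The threshold field is therefore

$$
\Delta\mu_c\simeq0.725\,|\nu^2-4\alpha^2|\ln(1/\alpha).\tag{7}
$$

Far below it, the axion oscillates at the frequency

$$
\omega_0=\frac{\sqrt{2|\kappa|}}{t_0}=\frac{2\alpha\Lambda}{\pi}\,|\nu^2-4\alpha^2|^{1/2}.
$$

Because the theorem allows field reversals, it also covers resonant square-wave driving at $\omega_0$. The possibility of such a resonance was raised in Ref. [8].

## V. Many-body dynamics over one flux period

We describe a period with $f=1$. For $f=-1$, the two Fermi points are exchanged, and so are $b$ and $b^\dagger$.

### A. Conventions for error estimates

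We write $r\lesssim r'$ for $r\le Cr'$. We write $r\prec r'$ if $r\le C_\varepsilon L^\varepsilon r'+O(L^{-\infty})$ for every $\varepsilon>0$. All estimates are uniform in time, and $c$ denotes a positive exponent. By Eq. (3),

$$
\Lambda,\gamma\prec1,\qquad T\prec(\alpha^2L)^{-1},\qquad\alpha L^2+(\alpha L^3)^{-1}=O(L^{-c}).
$$

A function is *regular* if it and each of its derivatives are $\prec1$. The *degree* of an operator is the largest number of spins in a term of its Pauli expansion. An operator of polynomially bounded norm is *tame* if, for every $\varepsilon>0$, it lies within $O(L^{-\infty})$ of an operator of degree at most $L^\varepsilon$.

Sums, products, time integrals, and uniform spin rotations preserve tameness. So do regular functions of Hermitian operators of norm $\prec1$, by Jackson's polynomial approximation theorem. A tame Hamiltonian $K$ with $\int\|K\|dt\prec1$ has a tame propagator, as one sees by truncating the Dyson series.

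We use Theorem 2.1 of Kuwahara [15]. If $A$ is a sum of one- and two-spin terms whose norms add up to at most $J$ at each spin, then

$$
\|[A,O]\|\le CJ\deg(O)\,\|O\|.\tag{8}
$$

We call a tame $A$ of norm $\prec1$ *macroscopic* if $\|[A,O]\|\prec\|O\|/L$ for all tame spin operators $O$. By Eq. (8), $x,y,z$ are macroscopic. Sums, products, and regular functions preserve this property. For Hermitian macroscopic $A$ and regular $g$, Taylor expansion of $e^{iuA}Oe^{-iuA}$ in the Fourier representation of $g$ gives

$$
[g(A),O]=\sum_{k=1}^{N-1}\frac{\mathrm{ad}_A^k(O)}{k!}\,g^{(k)}(A)+O_N,\qquad\|O_N\|\prec L^{-N}\|O\|.\tag{9}
$$

### B. Elimination of fermion excitations

Write $H=H_0+V$, where $H_0$ is the bare hopping. It is diagonal in plane waves, with kinetic momenta $k\in2\pi\mathbb Z/L+\mathcal A(t)$ and energies $\epsilon_k=-2\cos k$. The scattering amplitude in $V$ is

$$
v_{k+q,k}=-e^{-iq/2}M\cos\bar k\;\sigma^z_q-e^{-iq}\nu\,\sigma^x_q,\qquad\bar k=k+q/2.\tag{10}
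$$

During a period, two modes $k=\pm\pi/2+\delta$ cross as $\delta$ runs from $-\pi/L$ to $\pi/L$. Let $|\pm\rangle$ have the corresponding mode filled, together with all modes between the two. The Fermi sea is $|+\rangle$ before the crossing and $|-\rangle$ after it. Let $\Pi_g$ project on the current Fermi sea and $\Pi_e$ on the other of these two states.

We split the period into an inner segment $|\delta|\le\pi/2L$ and two outer segments. Set $\Pi=\Pi_g+\Pi_e$ in the inner segment and $\Pi=\Pi_g$ in the outer ones.

**Lemma 1.** *On each segment, a unitary transformation $1+O(\alpha L)$ decouples the range of $\Pi$ up to a term $O(L^{-10})$ in the generator. The resulting block is tame and equals $\Pi H\Pi+H_2+H_3$. Here $H_2$ is the second-order Schrieffer-Wolff term [16], and*

$$
\|H_2\|\prec\alpha^2L,\qquad\|H_3\|\lesssim\alpha^3L^3 .
$$

*Each time derivative multiplies these bounds by $FL$.*

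The proof is in Appendix A.

The first-order field along $\sigma^x$ vanishes because $\beta=\nu/2$. In the Fermi sea, the field along $\sigma^z$ contributes $hLm$, where $m=L^{-1}\sum_j\sigma^z_j$ and

$$
h=\frac{2\alpha}\pi-\frac{2\alpha}L\Big(\cos\delta\cot\frac\pi L+|\sin\delta|\Big)=O(\alpha L^{-2}),\qquad\int_0^Th\,dt=0.\tag{11}
$$

In the inner segment, let $\tau^{x,z}$ be Pauli matrices on $|\pm\rangle$, and put $d=2\delta$ and $B=b\,|-\rangle\langle+|+\mathrm{h.c.}$ After a choice of phases and removal of a scalar, the block is

$$
H_{\rm eff}=d\tau^z+MB+hLm+\xi\Pi_e+H',\tag{12}
$$

$$
\xi=4(|\sin\delta|-|\delta|)+4\alpha|\sin\delta|\,m,\qquad H'=H_2+H_3+M(\cos\delta-1)x\tau^x .
$$

These corrections satisfy $\|\xi\|\lesssim|d|L^{-2}$ and $\|H'\|\prec\alpha^2L$.

### C. Cancellation of the anisotropy

The Fermi-sea block of $H_2$ is

$$
H_2^g=-\sum_{k\ \rm filled,\ k'\ \rm empty}\frac{v_{k'k}^\dagger v_{k'k}}{\epsilon_{k'}-\epsilon_k},
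$$

with the crossing pair omitted in the inner segment. Each momentum sweeps exactly one level spacing per period. Hence $\int_0^Tdt\sum_k=F^{-1}\int dk$ holds without a finite-size error.

For $0<q<2\pi$, the denominator is $4\sin\bar k\sin(q/2)$, and the allowed range is $|\bar k-\pi/2|<\min(q,2\pi-q)/2$. The mixed $\sigma^x\sigma^z$ terms are odd in $\cos\bar k$ and integrate to zero. The other two terms involve

$$
\int\frac{d\bar k}{\sin\bar k}=2\,\mathrm{artanh}\sin\frac q2,\qquad\int\frac{\cos^2\bar k\,d\bar k}{\sin\bar k}=2\,\mathrm{artanh}\sin\frac q2-2\sin\frac q2 .
$$

After division by $\sin(q/2)$, the two kernels differ by a constant. At $\lambda=1$ the anisotropy is thus the on-site term $\sum_j(\sigma_j^z)^2$, apart from the absence of $q=0$ from the sum. For classical spins this term is the barrier $x^2$ in Eq. (2). For Pauli matrices it is a constant.

We pass to the staggered frame, which shifts $q$ by $\pi$, and define

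$$
\Gamma_q=\frac{\mathrm{artanh}\,|\cos(q/2)|}{|\cos(q/2)|}=\sum_{l\ge0}\frac{\cos^{2l}(q/2)}{2l+1}\qquad(q\neq0).\tag{13}
$$

This kernel has only a logarithmic singularity. Its mean $\bar\Gamma$ and its mean square over $q\ne0$ are therefore $O(1)$. For a unit vector $\mathbf n$, let

$$
\Phi_{\mathbf n}=\sum_{q\ne0}(\Gamma_q-\bar\Gamma)\,|\mathbf n\cdot\mathbf s_q|^2 .
$$

For the collective mode, omitting the crossing pair cuts off the integrals at distance $\pi/2L$ from their ends. This gives the coefficient $\Gamma_*=\ln\cot(\pi/4L)$. Using $\sum_q|\mathbf n\cdot\mathbf s_q|^2=1$, we obtain

$$
\frac1\gamma\int_0^TH_2^g\,dt=\text{const}-(\Gamma_*-\bar\Gamma)\rho-\Phi_X-\lambda^2\Phi_Y+\lambda^2Y_\pi^2+O(L^{-2}).\tag{14}
$$

The term $Y_\pi^2$ comes from the absent zero-momentum transfer. It breaks the rotation symmetry and is controlled in Sec. VI.

### D. Landau-Zener passage

Replace $B$ by $\zeta\tau^x$, with a real number $|\zeta|\le2$, and solve

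$$
i\dot\phi=(d\tau^z+M\zeta\tau^x)\phi,\qquad\dot d=M^2/\gamma,\tag{15}
$$

on the inner segment, starting from the lower instantaneous eigenvector. Its components $\phi_+$ and $\phi_-$ are even and odd in $\zeta$, respectively.

**Lemma 2.** *The functions $\phi_\pm$ are regular in $\zeta$. For $|\zeta|\ge1/2$ and $|d|\ge M$,*

$$
|\phi\rangle\langle\phi|=\Pi_g-\frac{M\zeta\tau^x}{2|d|}+O(M^2/d^2).\tag{16}
$$

*For $\zeta\ge1/2$, the final phase of $\phi_-$ is $\gamma w(\zeta^2)$, where $w$ is regular and $w'=\Lambda-\ln L+O(1)$.*

The proof is in Appendix B. We extend $w$ down to zero with the same bounds.

Let $\eta$ be a smooth step that vanishes below $1/4$ and equals one above $1/2$. The passage acts on the spins as $We^{i\gamma w(b^\dagger b)}$, where

$$
W=b\,\eta(b^\dagger b)\,(b^\dagger b)^{-1/2}.
$$

At $\lambda=1$, $W$ raises $S^y$ by exactly one.

### E. The one-period map

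Combining the Landau-Zener phase with Eq. (14), we define the spin energy

$$
e=\bar w(1)-\bar w(\rho)-\Phi_X-\lambda^2\Phi_Y+\lambda^2Y_\pi^2,\qquad\bar w(\rho)=w(\rho)+(\Gamma_*-\bar\Gamma)\rho.\tag{17}
$$

The two contributions $\ln L$ cancel, so $\bar w'=\Lambda+O(1)$. The depletion of the collective spin is

$$
u=L^{-2}\sum_{i\ne j}(1-\mathbf s_i\cdot\mathbf s_j)=1+\frac2L-x^2-y^2-z^2\ge0,
$$

which commutes with $x,y,z$.

**Lemma 3.** *The operator $e$ is macroscopic, and*

$$
\pm\Phi_{\mathbf n}\le C(\Lambda u+\Lambda^{-1}),\qquad(\mathbf n\cdot\mathbf s_\pi)^2\le C(u+L^{-1}),\tag{18}
$$

$$
e\ge\frac\Lambda8(u+z^2)-\frac C\Lambda.\tag{19}
$$

The proof is in Appendix C.

We call a vector $\chi$ *confined* if $\|1(e>\varepsilon\Lambda)\chi\|=O(L^{-\infty})$ for every $\varepsilon>0$. By Eq. (9), tame operators preserve confinement.

**Proposition.** *There is a tame contraction $U$ on the spins with*

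$$
\|U-We^{-i\gamma e}\|=O(L^{-c}).\tag{20}
$$

*For confined $\chi$ with $\|\chi\|\le1$, it satisfies $U^\dagger U\chi=\chi+O(L^{-\infty})$. Over one period, the exact evolution maps $|+\rangle\otimes\chi$ to $|-\rangle\otimes U\chi$, up to a scalar phase and an error $\prec\alpha L$.*

The proof is in Appendix D. The error $\alpha L$ can be summed over $O(n_0)$ periods. The error in Eq. (20) is larger, so we use that equation only for single-step changes of observables.

## VI. Many-body dynamics over many periods

### A. Equations of motion

In the initial product state, $x,y,z,\Phi_{\mathbf n}$, and $Y_\pi$ have variances $O(1/L)$, and the last three have zero mean. Also $\lambda^2-1=O(1/\gamma\Lambda)$. Hence $e$ is concentrated at a value $O(1/\gamma)$, and projecting onto $e\le1/\Lambda$ changes the state by $O(L^{-c})$. Let $\chi_0$ be the projected state, and set $\chi_{n+1}=U\chi_n$ with the appropriate sign of the field.

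Define $\{A,A'\}=-iL[A,A']/2$, so that $\{x,y\}=z$. By Eq. (9), this bracket obeys the chain rule up to $O(L^{-c})$. Macroscopic factors may be reordered to the same accuracy. Since $\{z,\Phi_X+\Phi_Y\}=0$ exactly,

$$
\begin{aligned}
\{x,e\}&=-2\lambda^2\bar w'yz+\mathcal F,\qquad\{y,e\}=2\bar w'xz+\mathcal F,\\
\{z,e\}&=(\lambda^2-1)(2\bar w'xy+\mathcal F)+\mathcal F_\pi .
\end{aligned}\tag{21}
$$

Here $\mathcal F_\pi$ denotes a finite combination of operators $(\mathbf n\cdot\mathbf s_\pi)^2$ with bounded coefficients, and $\mathcal F$ may also contain operators $\Phi_{\mathbf n}$. This form follows because both families are quadratic forms in $\mathbf n$, on which $x,y,z$ act by rotations. For any $g$ commuting with $u$, Eq. (18) and the Cauchy-Schwarz inequality give

$$
|\langle g\mathcal F\rangle|\lesssim\|g\|\,(\Lambda\langle u\rangle+\Lambda^{-1}),\qquad|\langle g\mathcal F_\pi\rangle|\lesssim\|g\|\,(\langle u\rangle+L^{-1}).\tag{22}
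$$

Let $A$ be macroscopic. On confined vectors, the chain rule gives

$$
W^\dagger[A,W]=\frac{b^\dagger[A,b]-b[A,b^\dagger]}{2\rho}=-\frac2L\{A,\theta\},\qquad\{A,\theta\}:=\frac\lambda\rho\big(x\{A,y\}-y\{A,x\}\big),
$$

up to $O(L^{-1-c})$. The factor $1/\rho$ is smoothly cut off below $\rho=1/2$, which does not affect confined vectors (Appendix D).

The operator $U-We^{-i\gamma e}$ is tame, so its commutator with $A$ is $O(L^{-1-c})$. Write $\partial_s\langle A\rangle=n_0(\langle A\rangle_{n+1}-\langle A\rangle_n)$. If $\chi_n$ is confined, then

$$
\partial_s\langle A\rangle=z_0\big\langle\gamma\{A,e\}-f\{A,\theta\}\big\rangle+O(L^{-c}),\qquad z_0=\frac{2n_0}L=(2\gamma\Lambda)^{-1/2}.\tag{23}
$$

The second bracket is the axion term.

### B. Persistence of the staggered order

We first show that every $\chi_n$ with $n\le s_{\max}n_0$ is confined. Fix $\varepsilon$ and $N$. Let $Q(e)=\exp[N\Lambda\,g(e/\varepsilon\Lambda)]$, where $g$ rises smoothly from zero at $1/2$ to one at $1$. Then $\alpha^NQ$ is regular and $|Q^{(k)}|\lesssim Q$.

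Equation (21) gives $\|[e,b]\|\lesssim\Lambda/L$, and Eq. (20) then gives $\|[e,U]\|\lesssim\Lambda/L$. Higher commutators are $\prec L^{-2}$. Taking Eq. (9) to sufficiently high order yields

$$
\|QUQ^{-1}\|\le1+C\Lambda/L .
$$

Since $Q\chi_0=\chi_0$ and $\Lambda n_0/L\to0$, we obtain $\|Q\chi_n\|\le2$. Thus $\|1(e>\varepsilon\Lambda)\chi_n\|\le2\alpha^N$, which proves confinement.

We next take $A=e$ in Eq. (23). Equations (19), (21), and (22) give

$$
|\partial_s\langle e\rangle|\lesssim z_0\big(\Lambda\langle z^2\rangle^{1/2}+\Lambda\langle u\rangle+\Lambda^{-1}\big)\lesssim z_0\Lambda\,\big(\langle e\rangle+C/\Lambda\big).
$$

As $z_0\Lambda\to0$, Gronwall's inequality gives $\langle e\rangle\lesssim1/\Lambda$. Therefore

$$
\langle u+z^2\rangle\lesssim\Lambda^{-2}.\tag{24}
$$

### C. Completion of the proof

Let $p=S^y/n_0=z/z_0$. By Eq. (21), the operator $z_0(\gamma\{A,e\}-f\{A,\theta\})$ has the leading part

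$$
-py\ \ (A=x),\qquad px\ \ (A=y),\qquad f+2\kappa xy\ \ (A=p).
$$

Equations (22) and (24) bound the expectations of the remainders, also after multiplication by a bounded function of $x,y,z$. The first two remainders are $O(z_0\gamma/\Lambda)=O(\gamma^{1/2}\Lambda^{-3/2})$. The third is $O(\gamma/\Lambda^2)+O(|\gamma\Lambda(\lambda^2-1)-\kappa|)$. All of them vanish in the limit (3).

Put $\varpi=p-\Theta'$ and $G(\varpi)=\sqrt{1+\varpi^2}-1$, and consider

$$
\mathcal D=\big\langle(x-\cos\Theta)^2+(y-\sin\Theta)^2+G(\varpi)\big\rangle .
$$

Since $|G'|\le1$, Eqs. (4) and (23) give

$$
\partial_s\mathcal D=\big\langle2\varpi\,(y\cos\Theta-x\sin\Theta)+\kappa\,G'(\varpi)(2xy-\sin2\Theta)\big\rangle+o(1).
$$

Both factors in parentheses that contain $x$ and $y$ are bounded and have mean square $\lesssim\mathcal D$. We use $\varpi=G'+G'G$ and $G'^2\le2G$. The terms containing only $G'$ are $\lesssim\mathcal D$ by Cauchy-Schwarz. In the term containing $G'G$, we commute the smooth signed square root of $G$ to the two sides, which bounds it by $C\langle G\rangle+o(1)$.

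Hence $\partial_s\mathcal D\le C\mathcal D+o(1)$. Because $\mathcal D(0)\to0$, it follows that $\mathcal D\to0$ uniformly. The inequality $|\varpi|\le G+\sqrt{2G}$ then gives Eq. (5) for $\chi_n$.

By the Proposition, the exact state differs from the Fermi sea tensored with $\chi_n$ by $O(L^{-c})$, up to a phase, since $n_0\alpha L\le\alpha L^2$. The observable in Eq. (5) has norm $\prec1$, so the theorem follows. ∎

## VII. Conclusion

We have derived the axion dynamics of the fermion-link-spin chain from its quantum Hamiltonian. Each level crossing at the Fermi points transfers one unit of spin, and the fermion-mediated exchange turns the accumulated spin into a rotation. At $\nu=2\alpha$ the barrier that pins classical spins disappears because $(\sigma^z)^2=1$.

This cancellation suggests why Ref. [8] used $\nu=0.775$ for classical spins but $\nu=1.0$ for quantum spins at $\alpha=0.5$. Equation (2) places the classical isotropic point near $\lambda^2=1-1/\ln(4/\alpha)$, that is, $\nu\simeq0.72$, whereas the quantum one is $\nu=2\alpha$. This comparison is an extrapolation beyond the regime of the theorem.

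The theorem is asymptotic, and its errors decrease only logarithmically in $\alpha$. The ring grows without bound but stays shorter than the coherence length $1/\alpha$, and the tilt $z$ stays small. The limit $L\to\infty$ at fixed coupling, tilts of order one, and the edge accumulation in open chains remain open problems.

## Appendix A: Proof of Lemma 1

Let $\mathsf a$ be a Slater determinant in the range of $\Pi$. A determinant outside this range that differs from $\mathsf a$ in $r$ modes lies higher by $\gtrsim r/L$. The difference changes at a rate $\lesssim rF$. For block-off-diagonal $O$, the equation $[H_0,S]=-O$ therefore has a solution with $\|S\|\lesssim L\|O\|$, and each time derivative costs $FL$.

The first step admits a better bound. Treat the $\sigma^z$ and $\sigma^x$ parts of $V$ separately. Each involves commuting spins, so at fixed eigenvalues it is a one-body operator with $\sum_{k'}|v_{k'k}|^2\lesssim\alpha^2$. The denominators obey $\epsilon_{k'}-\epsilon_k\gtrsim|\epsilon_k|+1/L$. Consequently,

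$$
\|S_1\|^2\lesssim\sum_k\frac{\alpha^2}{(|\epsilon_k|+1/L)^2}\lesssim\alpha^2L^2,\qquad\|H_2\|\lesssim\sum_k\frac{\alpha^2}{|\epsilon_k|+1/L}\lesssim\alpha^2L\Lambda .
$$

Transform the Schrödinger equation by $e^{S_1}$, including the time-derivative term. Since $\|V\|\lesssim\alpha L$ and $F\ll\alpha$, the $\Pi$ block becomes $\Pi H\Pi+H_2+O(\alpha^3L^3)$. The off-diagonal part becomes $O(\alpha^2L^2)$.

Each further step multiplies the bound on the off-diagonal part $O$ by $C\alpha L^2$. It changes the diagonal part by $\lesssim L\|O\|^2\lesssim\alpha^4L^5\ll\alpha^3L^3$. Finitely many steps reach $O(L^{-10})$, and all of them preserve tameness. ∎

## Appendix B: Proof of Lemma 2

Allow complex $\zeta$ with $|\zeta|\le3$ and $|\mathrm{Im}\,\zeta|\le1/(\gamma\Lambda)$. While $|d|\le10M$, the norm of $\phi$ grows by at most $\exp(20\gamma|\mathrm{Im}\,\zeta|)$. For larger $|d|$, diagonalize Eq. (15) by a complex rotation whose angle has bounded total variation. The eigenvalues have imaginary parts $\lesssim M^2|\mathrm{Im}\,\zeta|/|d|$, with time integral $O(1)$. Thus $\phi$ is bounded and analytic, and Cauchy's estimate gives $|\partial_\zeta^k\phi|\lesssim(\gamma\Lambda)^k$.

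For real $|\zeta|\ge1/2$, extend the sweep to all times. In the adiabatic basis at $|d|\ge M$, the coupling is $O(M\dot d/d^2)$ and the splitting exceeds $2|d|$. One integration by parts shows that the upper-level amplitude differs from its limit on the same side of the crossing by $O(M\dot d/|d|^3)$.

The incoming limit is therefore $O(M\dot dL^3)$. By the Landau-Zener formula [17], the transition amplitude has modulus $e^{-\pi\gamma\zeta^2/2}=O(L^{-\infty})$, so the outgoing limit is also $O(M\dot dL^3)$. All these terms are $O(M^2/d^2)$ on the inner segment. Expanding the instantaneous projector proves Eq. (16).

Finally, $\frac{d}{dt}\langle\phi|\partial_\zeta\phi\rangle=-iM\langle\tau^x\rangle$. We integrate this identity using Eq. (16), and use $\phi_+=O(\alpha L)$ at the end of the segment. The result is

$$
\partial_\zeta\arg\phi_-=2\zeta\gamma\ln\frac1{\alpha L}+O(\gamma),
$$

which is the claim about $w'$. Regularity of $w$ follows from that of $\phi_-$, whose final modulus tends to one. ∎

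## Appendix C: Proof of Lemma 3

### 1. Bound on quadratic forms

Let $J_q$, $q\ne0$, be real and even, with mean zero, root mean square $\bar J$, and maximum modulus $J_\infty$. Set $\Phi[J]=\sum_{q\ne0}J_q|X_q|^2$. We claim that in every normalized state

$$
|\langle\Phi[J]\rangle|\lesssim\bar J\langle u\rangle^{1/2}+J_\infty\langle u\rangle.\tag{C1}
$$

By rotation invariance of $u$, the same then holds for any axis. The argument adapts the method of exchangeable pairs [18].

The kernel $J_{ij}=L^{-1}\sum_{q\ne0}J_qe^{iq(i-j)}$ has zero diagonal and zero row sums. With $\ell_{ik}=\sum_{j\ne k}J_{ij}X_j$, this gives

$$
(1-L^{-1})\,\Phi[J]=L^{-2}\sum_{i\ne k}(X_i-X_k)\,\ell_{ik}.
$$

Let $\mathsf S_{ik}=(1-\mathbf s_i\cdot\mathbf s_k)/4$ be the singlet projector. It commutes with $\ell_{ik}$, and $X_i-X_k$ connects only singlets with triplets. Each summand therefore has expectation at most $4\|\mathsf S_{ik}\psi\|\,\|\ell_{ik}\psi\|$ in modulus. Summation gives

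$$
|\langle\Phi[J]\rangle|\le3\langle u\rangle^{1/2}(\Upsilon+\bar J),\qquad\Upsilon^2=\sum_{q\ne0}J_q^2\langle|X_q|^2\rangle .
$$

Applying this inequality to the kernel $J_q^2-\bar J^2$ yields

$$
\Upsilon^2\le\bar J^2+3\langle u\rangle^{1/2}J_\infty(\Upsilon+2\bar J).
$$

Hence $\Upsilon\lesssim\bar J+J_\infty\langle u\rangle^{1/2}$, which proves Eq. (C1). The choices $J_q=\Gamma_q-\bar\Gamma$ and $J_q=\delta_{q,\pi}-1/(L-1)$ give Eq. (18).

### 2. Lower bound on the energy

The series (13) may be truncated at $l=L^3$ with an exponentially small error. Each $\cos^{2l}(q/2)$ is the Fourier transform of a probability distribution on the ring. The couplings of $\Phi_{\mathbf n}$ at one spin thus add up to $O(\Lambda/L)$, so $e$ is macroscopic by Eq. (8).

We have $\mathbf s_i\cdot\mathbf s_j\le1$ for $i\ne j$, and $\mathbf s_i^2=3$. Averaging over the same probability distributions gives

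$$
\sum_{q\ne0}\cos^{2l}(q/2)\,\big(|\mathbf s_q|^2-2/L\big)\le u,
$$

with equality for $l=0$. Summing over $l$ and using $a<1/2$, we find

$$
\Phi_X+\Phi_Y+\Phi_Z\le\Big(\frac32\ln L+2\Big)u+O(L^{-\infty})\le\frac34\Lambda u+O(L^{-\infty}).\tag{C2}
$$

To bound $\Phi_Z$ from below, split $\Gamma_q$ into $\min(\Gamma_q,\sqrt\Lambda)$ and a nonnegative remainder. The remainder has mean $O(e^{-\sqrt\Lambda})$ and contributes at least minus that mean. Applying Eq. (C1) to the first part gives

$$
\Phi_Z\ge-\Big(\frac\Lambda{16}+C\sqrt\Lambda\Big)u-\frac C\Lambda.\tag{C3}
$$

Finally, $1-\rho=u+z^2+O(1/\gamma\Lambda)$, so

$$
\bar w(1)-\bar w(\rho)\ge(\Lambda-C)(u+z^2)-C/\Lambda .
$$

Together with $\|(\lambda^2-1)\Phi_Y\|\lesssim1/\gamma$ and Eqs. (C2) and (C3), this proves Eq. (19). ∎

## Appendix D: Proof of the Proposition

### 1. Confined vectors

Let $A$ be tame and Hermitian, with $\|A\|\prec1$ and $A\le Ce/\Lambda+o(1)$. Let $g$ be smooth and supported in $(\varepsilon,\infty)$, and let $\chi$ be confined. Then $\chi'=g(A)\chi$ is confined, so

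$$
\varepsilon\|\chi'\|^2\le\langle\chi'|A|\chi'\rangle\le\frac\varepsilon2\|\chi'\|^2+O(L^{-\infty}).
$$

Hence $\chi'=O(L^{-\infty})$. By Eq. (19), this applies to $A=1-B^2$ and $A=1-\rho$. All cutoffs $\eta$ therefore act as the identity on confined vectors, up to $O(L^{-\infty})$.

By Eq. (11), $R(t)=\exp(-iLm\int_0^th\,dt')$ is a uniform rotation by an angle $\prec(\alpha L^3)^{-1}$, and $R(T)=1$. By Eq. (8), conjugation with $R$ changes a tame operator by a relative amount $O(L^{-c})$. The choice $A=R^\dagger eR/\Lambda$ shows that $R$ also preserves confinement.

### 2. Construction of $U$

The isometry $\Omega(t)=[\phi_+(B)+\phi_-(B)]\,|+\rangle$ solves $i\dot\Omega=(d\tau^z+MB)\Omega$. Define a spin Hamiltonian $K=hLm+H_2^g+K'$. In the outer segments take $K'=H_3$. In the inner segment take

$$
K'=\eta\big[\Omega^\dagger(hLm+\xi\Pi_e+H')\Omega-hLm-H_2^g\big]\eta,\qquad\eta=\eta(b^\dagger b).
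$$

By Lemma 2, the entries of $\Omega$ are macroscopic, and $\|\Pi_e\Omega\eta\|\lesssim M/(|d|+M)$. The contributions to $\int\|K'\|dt$ are then bounded as follows.

| Source | Bound ($\prec$) |
|---|---|
| $h[Lm,\Omega]$ | $(\alpha L^3)^{-1}$ |
| $\xi\Pi_e$ | $L^{-2}$ |
| Blocks of $H'-H_2^g$ involving $\Pi_e$ | $\alpha L$ |
| $H_3$ | $\alpha L^2$ |
| $[H_2^g,\Omega]$ | $L^{-1}$ |

Their sum is $O(L^{-c})$.

Let $U$ be the evolution under $K$, with the factor $We^{i\gamma w(b^\dagger b)}$ inserted at the end of the inner segment. In the frame rotating with $R$, the generator has integrated norm $\prec1$. Thus $U$ is a tame contraction. The intermediate vectors $\chi(t)$ are confined, and $U^\dagger U\chi=\chi+O(L^{-\infty})$.

Dropping $K'$ and the conjugations by $R$ changes $U$ by $O(L^{-c})$. The operator $H_2^g(t)$ is a sum over $q$ of spin bilinears with coefficients $\prec\alpha^2L$. By Parseval's identity, its couplings at one spin add up to $\prec\alpha^2L^{1/2}$. Equation (8) therefore gives

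$$
T^2\,\|[H_2^g(t),H_2^g(t')]\|\prec L^{-1/2},
$$

so time ordering may be dropped. Moving the macroscopic factors and replacing $b^\dagger b$ by $\rho$ in $w$ costs $\prec L^{-1}$. After removal of a scalar phase, Eq. (14) gives Eq. (20).

### 3. Comparison with the exact evolution

Lemma 1 handles the outer segments and the junctions with error $O(\alpha L)$. In the inner segment, take the trial vector $\psi=\Omega(t)\chi(t)$. By Lemma 2, it matches the required initial and final vectors within $O(\alpha L)$. With $P=\Omega\Omega^\dagger$, its residual is

$$
(i\partial_t-H_{\rm eff})\psi=-(1-P)(hLm+\xi\Pi_e+H')\psi+O(L^{-\infty}).
$$

A residual is harmless if it is $\prec\mathcal E(t):=\alpha^3L/(|d|+\alpha)$, because $\int\mathcal E\,dt\prec\alpha L$.

The first term equals $-h(1-P)[Lm,P-\Pi_g]\psi$. On confined vectors we may replace $P-\Pi_g$ by $(P-\Pi_g)\eta(B^2)$. This operator is tame, with norm $\lesssim M/(|d|+M)$. By Eq. (8) the first term is $\prec\mathcal E$. For $|d|\le M$, the other two terms are $\prec\mathcal E$ by their norms.

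For $|d|\ge M$, Eq. (16) reduces the other two terms to $-\mathcal N\psi$, up to an error $\prec\mathcal E$, where

$$
\mathcal N=\Pi_e\Big(H'-\frac{\xi MB}{2|d|}\Big)\Pi_g,\qquad\|\mathcal N\|\prec\alpha^2L,\qquad\|\dot{\mathcal N}\|\prec\alpha^2L^2F .
$$

In this region we add the corrector $\psi_1=-\mathcal N\psi/(2|d|)$. We have $H_{\rm eff}=d\tau^z+O(\alpha)$ and $i\dot\psi=d\tau^z\psi+O(\alpha)$. Also $FL\lesssim F/|d|\lesssim\alpha$. It follows that

$$
\|(i\partial_t-H_{\rm eff})\psi_1-\mathcal N\psi\|\prec\mathcal E .
$$

Thus $\psi+\psi_1$ has residual $\prec\mathcal E$. The corrector and its jumps at $|d|=M$ are $\prec\alpha L$. Duhamel's formula gives a total error $\prec\alpha L$. ∎

## References

1. M. J. Rice and E. J. Mele, Phys. Rev. Lett. **49**, 1455 (1982).
2. D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).
3. S. Nakajima *et al.*, Nat. Phys. **12**, 296 (2016); M. Lohse *et al.*, Nat. Phys. **12**, 350 (2016).
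4. X.-L. Qi, T. L. Hughes, and S.-C. Zhang, Phys. Rev. B **78**, 195424 (2008).
5. R. Li, J. Wang, X.-L. Qi, and S.-C. Zhang, Nat. Phys. **6**, 284 (2010).
6. A. Sekine and T. Chiba, Phys. Rev. B **93**, 220403(R) (2016).
7. D. González-Cuadra, P. R. Grzybowski, A. Dauphin, and M. Lewenstein, Phys. Rev. Lett. **121**, 090402 (2018).
8. Y. Hosogi, K. Furutani, and Y. Kawaguchi, *Dynamical axion fields coupled with one-dimensional spinless fermions*, arXiv:2508.02370.
9. R. Bustos-Marún, G. Refael, and F. von Oppen, Phys. Rev. Lett. **111**, 060802 (2013).
10. Q. Meng, S. Vishveshwara, and T. L. Hughes, Phys. Rev. B **90**, 205403 (2014); L. Arrachea and F. von Oppen, arXiv:1507.06505.
11. B. L. Altshuler, I. L. Aleiner, and V. I. Yudson, Phys. Rev. Lett. **111**, 086401 (2013); O. M. Yevtushenko *et al.*, EPL **112**, 57003 (2015).
12. G. Grüner, A. Zawadowski, and P. M. Chaikin, Phys. Rev. Lett. **46**, 511 (1981).
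13. S. Jiang and O. Motrunich, Phys. Rev. B **99**, 075103 (2019).
14. J. Bohm, J. Anglin, and M. Fleischhauer, *An autonomous topological pump*, arXiv:2605.07708.
15. T. Kuwahara, New J. Phys. **18**, 053034 (2016), arXiv:1509.00521.
16. J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).
17. L. D. Landau, Phys. Z. Sowjetunion **2**, 46 (1932); C. Zener, Proc. R. Soc. A **137**, 696 (1932).
18. S. Chatterjee, Probab. Theory Relat. Fields **138**, 305 (2007).
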